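\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cM}{\mathcal M}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fp}{{\mathbb F}_{p}}
\newcommand{\fpn}{{\mathbb F}_{p^n}}
\newcommand{\fpm}{{\mathbb F}_{p^m}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\pagestyle{plain}

\title{Recognizing Bent Functions in the Completed Class $\cM$ and Classifying Its Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Membership of a (vectorial) bent function on $\fp^n$ in the completed Maiorana-McFarland class is shown to be decidable in polynomial time. For fixed $p$, a truth table of length $N=p^n$ requires $O(N^{3/2}\log^3N)$ operations per coordinate function. The algorithm rests on an analogue of Witt's theorem that holds for every bent function. Next, a member of the class having degree $w\geq2$ and $r$ trace terms satisfies $p^{(w-1)/(p-1)}\leq4rw$, which is sharp up to a factor depending only on $p$. Finally, the bent monomials in the class are determined in every characteristic and dimension. For odd $p$ they are quadratic. For $p=2$ they are quadratic or have the Leander or the Canteaut-Charpin-Kyureghyan exponent. Thus, the known list of bent monomials is complete within this class.
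\end{abstract}

\section{Introduction}
 \label{sec:intro}
Bent functions go back to Rothaus \cite{Ro76} in the Boolean case and to Kumar, Scholtz and Welch \cite{KuScWe85} for other alphabets. Their basic source is the construction of Maiorana and McFarland (see \cite{Di74}). Whenever a bent function is found, one has to ask whether it comes from this construction after a change of coordinates. The large literature on this question is surveyed in \cite{PaPoZhKu26}.

Let $p$ be a prime and $\omega=e^{2\pi i/p}$. The Walsh transform of $f:\fp^n\to\fp$ is
\[W_f(u)=\sum_{x\in\fp^n}\omega^{f(x)-u\cdot x}\enspace,\]
and $f$ is {\em bent} if $|W_f(u)|^2=p^n$ for all $u$. A vectorial function is bent if all nonzero linear combinations of its coordinates are. We write $D_af(x)=f(x+a)-f(x)$, and degree always means algebraic degree. The trace from $\fpn$ to $\F_{p^k}$ is $\Tr^n_k$, and $\Tr_n=\Tr^n_1$.

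For $n=2m$, the class $\cM$ consists of the bent functions $x\cdot\pi(y)+h(y)$, where $x,y\in\fp^m$ and $\pi$ is a permutation. The {\em completed class $\cM$} is its closure under affine permutations of the input and addition of affine functions. Its members are regular, that is, $p^{-m}W_f(u)$ is always a power of $\omega$.

\begin{definition}
A subspace $V$ of $\fp^n$ is an {\em $\cM$-subspace} of a (vectorial) function $F$ if $D_aD_bF=0$ for all $a,b\in V$. Equivalently, $F$ is affine on every coset of $V$.
\end{definition}

By Dillon's criterion (\cite[p.~102]{Di74}; see \cite[Proposition~1]{HeKhSp25} for any $p$), a bent function is in the completed class $\cM$ if and only if it has an $\cM$-subspace of dimension $m$. For vectorial bent functions we take this as the definition. The criterion does not say how to find the subspace among about $p^{n^2/4}$ candidates. The usual procedures build subspaces one dimension at a time (see \cite{CaDaDoLe06,PoPo20}). They may have to inspect $p^{\Omega(n^2)}$ of them, and we know of no earlier test that is polynomial in $p^n$.

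The question is of particular interest for functions with few terms in the trace form. Helleseth, Kholosha and Spithaki \cite{HeKhSp25} found ternary quartic bent binomials and trinomials in the completed class $\cM$. They also record the conjecture that the list of $p$-ary bent monomials $\Tr_n(ax^d)$ is complete. For odd $p$, this list consists of quadratic functions, the ternary Dillon, Coulter-Matthews and Helleseth-Kholosha families, and one sporadic function (see \cite{CoMa97,HeKh06}). For $p=2$, the known exponents are the quadratic ones, those of Dillon \cite{Di74} and Kasami \cite{DiDo04}, and
\begin{equation}
 \label{eq:cubics}
(2^k+1)^2\ \mbox{ with }n=4k,\qquad 2^{2k}+2^k+1\ \mbox{ with }n=6k\enspace,
\end{equation}
due to Leander \cite{Le06} and to Canteaut, Charpin and Kyureghyan \cite{CaChKy08}. The constructions for (\ref{eq:cubics}) lie in the completed class $\cM$. Various other families and instances have been excluded from it individually (see \cite{CaDaDoLe06,CeMeiPo13,Di74,PaPoZhKu26}). The closest classification result is that of Charpin and Kyureghyan \cite{ChKy08}, who treat Boolean monomials that are cubic and have the subfield $\F_{2^m}$ as an $\cM$-subspace.

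In this paper, we give a polynomial-time membership test, bound the degree of a function in the class by its number of terms, and find all monomials in the class, with no assumption on the characteristic, degree or subspace. This proves the conjecture on bent monomials inside the completed class $\cM$. Outside it, the conjecture remains open.

Section~\ref{sec:test} contains the analogue of Witt's theorem and the algorithm. It also shows that a direct sum of Boolean bent functions is in the completed class $\cM$ only if both summands are. Section~\ref{sec:few} gives the degree bound. In Section~\ref{sec:high} we exclude monomials of degree at least four, and in Section~\ref{sec:cubic} we settle the cubic case and state the classification. The last three sections do not depend on Section~\ref{sec:test}.

\section{Deciding Membership in the Completed Class $\cM$}
 \label{sec:test}
A small $\cM$-subspace need not extend to one of dimension $n/2$, even if one of that dimension exists. In this section, we single out subspaces that always do extend, so that a search never has to backtrack.

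Let $N=p^n$ and let $F=(f_1,\ldots,f_k)$ be a function on $\fp^n$ with bent coordinates. For a subspace $V$, put
\[V^\circ=\{b\in\fp^n\ |\ D_aD_bF=0\mbox{ for all }a\in V\}\enspace.\]
This is the subspace of common periods of the functions $D_aF$, $a\in V$. Clearly $V\subseteq V^{\circ\circ}$, and $V$ is an $\cM$-subspace exactly when $V\subseteq V^\circ$. Since $D_{a+a'}F(x)=D_aF(x+a')+D_{a'}F(x)$, we have
\begin{equation}
 \label{eq:sum}
(U+V)^\circ=U^\circ\cap V^\circ\enspace.
\end{equation}

Put $R_{i,\xi}(u)=W_{f_i}(u+\xi)/W_{f_i}(u)$. Fourier inversion and $|W_{f_i}|^2=N$ give
\begin{equation}
 \label{eq:A}
A_i(a,\xi):=\sum_x\omega^{D_af_i(x)-\xi\cdot x}=\omega^{\xi\cdot a}\sum_uR_{i,\xi}(u)\,\omega^{u\cdot a}\enspace.
\end{equation}
For $p=2$, this is the known relation between the derivatives of a bent function and those of its dual (see \cite{CaCh03}). Apply Parseval's identity to each of the two sums in (\ref{eq:A}). It follows that the nonnegative matrix
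\[M(a,\xi)=\frac1{kN^2}\sum_{i=1}^k|A_i(a,\xi)|^2\]
has all row and column sums equal to one. For subspaces $V$ and $\Xi$, define
\begin{align*}
\Omega(V)&=\mathrm{span}\{\xi\ |\ M(a,\xi)>0\mbox{ for some }a\in V\}\enspace,\\
\Omega'(\Xi)&=\mathrm{span}\{a\ |\ M(a,\xi)>0\mbox{ for some }\xi\in\Xi\}\enspace.
\end{align*}

\begin{lemma}
 \label{le:tight}
The maps $\Omega$ and $\Omega'$ preserve sums of subspaces, and $V^\circ=\Omega(V)^\bot$. Moreover,
\[V\subseteq\Omega'(\Omega(V))\qquad\mbox{and}\qquad\dim V+\dim V^\circ\leq n\enspace,\]
and equality holds in one of these if and only if it holds in the other.
\end{lemma}

\begin{proof}
A vector is a period of a complex-valued function if and only if it is orthogonal to the support of its Fourier transform. Hence $V^\circ=\Omega(V)^\bot$, and $\Omega$ preserves sums by (\ref{eq:sum}). Likewise, $\Omega'(\Xi)^\bot$ consists of the common periods of the $R_{i,\xi}$ with $\xi\in\Xi$. Since $R_{i,\xi+\xi'}(u)=R_{i,\xi}(u+\xi')R_{i,\xi'}(u)$, the map $\Omega'$ also preserves sums.

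No row of $M$ is zero, so $V\subseteq\Omega'(\Omega(V))$. Finally,
\[|V|=\sum_{a\in V}\sum_{\xi\in\Omega(V)}M(a,\xi)\leq\sum_{a\in\fp^n}\sum_{\xi\in\Omega(V)}M(a,\xi)=|\Omega(V)|\enspace.\]
Equality means that $M(a,\xi)=0$ whenever $a\notin V$ and $\xi\in\Omega(V)$, that is, $\Omega'(\Omega(V))\subseteq V$.\qed
\end{proof}

Call $V$ {\em tight} if equality holds in Lemma~\ref{le:tight}. Every $\cM$-subspace of dimension $n/2$ is tight. The notion is modelled on the tight sets of Hall's marriage theorem (see \cite{DuMe58}). The exchange step in the next proof is the classical one for isotropic subspaces of a quadratic form (see \cite{QuScSc79} for a general setting).

\begin{theorem}
 \label{th:witt}
Let $F$ have bent coordinates.
\begin{enumerate}
\item If $U$ and $V$ are tight, then so are $U+V$, $U\cap V$ and $V^\circ$. Also, $V^{\circ\circ}=V$ and $(U\cap V)^\circ=U^\circ+V^\circ$.
\item If $U$ and $V$ are tight $\cM$-subspaces, then $U$ is contained in a tight $\cM$-subspace of dimension at least $\dim V$.
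\end{enumerate}
Thus, all maximal tight $\cM$-subspaces have the same dimension. A bent function $F$ is in the completed class $\cM$ if and only if this dimension is $n/2$.
\end{theorem}

\begin{proof}
(i) Tight subspaces are the fixed points of $\Omega'\circ\Omega$. This map preserves sums and inclusions and does not shrink any subspace, so its fixed points are closed under sums and intersections. If $V$ is tight, then $\dim V^\circ+\dim V^{\circ\circ}\geq\dim V^\circ+\dim V=n$. Hence $V^\circ$ is tight and $V^{\circ\circ}=V$. By (\ref{eq:sum}), $(U^\circ+V^\circ)^\circ=U\cap V$, and applying $\circ$ gives the last identity.

(ii) The subspace $V'=U+(V\cap U^\circ)$ is tight by (i). Each of its two summands is an $\cM$-subspace, and the second lies in $U^\circ$. So $V'$ is an $\cM$-subspace by (\ref{eq:sum}). Since $V\cap U^\circ=(V^\circ+U)^\circ$ and $V\subseteq V^\circ$,
\begin{align*}
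\dim(V\cap U^\circ)&=n-\dim V^\circ-\dim U+\dim(V^\circ\cap U)\\
&\geq\dim V-\dim U+\dim(V\cap U)\enspace.
\end{align*}
The two summands of $V'$ intersect in $V\cap U$, and so $\dim V'\geq\dim V$.\qed
\end{proof}

\begin{theorem}
 \label{th:alg}
Fix $p$ and let $n=2m$. Given the truth table of a bent function $F:\fp^n\to\fp^k$, a deterministic algorithm finds an $\cM$-subspace of dimension $m$, or reports that none exists, in $O(kn^3p^{3n/2})$ arithmetic operations on integers of $O(n)$ bits.
\end{theorem}

\begin{proof}
Let $\mathrm{cl}(V)$ be the smallest tight subspace containing $V$. It is obtained by applying $\Omega$ and $\Omega'$ alternately until nothing changes. Both maps preserve sums, so we only evaluate them on each new basis vector. This requires at most $2n$ rows or columns of $M$. By (\ref{eq:A}), the support of a row or column is found with $k$ fast Fourier transforms over $\Z[\omega]$, where we use $NR_{i,\xi}(u)=W_{f_i}(u+\xi)\overline{W_{f_i}(u)}$. Its span is found in $O(n^2N)$ operations. Thus, both $\mathrm{cl}(V)$ and $\mathrm{cl}(V)^\circ=\Omega(\mathrm{cl}(V))^\bot$ cost $O(kn^3N)$ operations.

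Start from the tight $\cM$-subspace $U=\{0\}$ and repeat the following while $\dim U<m$.
\begin{enumerate}
\item Choose any subspace $T$ of dimension $m+1$ with $U\subseteq T\subseteq U^\circ$.
\item For one vector $v$ in each nonzero coset of $U$ in $T$, compute $U'=\mathrm{cl}(U+\fp v)$. As soon as $U'\subseteq U'^\circ$, replace $U$ by $U'$ and begin the next round.
\item If no $v$ succeeds, report that $F$ is outside the completed class $\cM$.
\end{enumerate}
If dimension $m$ is reached, then $U$ is the required subspace.

Conversely, suppose that $F$ is in the class. By Theorem~\ref{th:witt}, the current $U$ lies in an $\cM$-subspace $V$ of dimension $m$. Both $V$ and $T$ lie in $U^\circ$, so
\[\dim(V\cap T)\geq m+(m+1)-(n-\dim U)=\dim U+1\enspace.\]
Hence one of the vectors $v$ lies in $V$. As $V$ is tight, it contains $\mathrm{cl}(U+\fp v)$, and this $v$ succeeds. So the negative report is never made.

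The total number of closures computed is at most $\sum_{j=0}^{m-1}p^{m+1-j}\leq2p^{m+1}$.\qed
\end{proof}

Polujan and Pott \cite{PoPo20} gave a sufficient condition for a direct sum to lie outside the completed class $\cM$. Tight subspaces give an exact one.

\begin{corollary}
Let $f$ and $g$ be Boolean bent functions on $G_1=\F_2^{n_1}$ and $G_2=\F_2^{n_2}$. Then $f(x)+g(y)$ is in the completed class $\cM$ if and only if both $f$ and $g$ are.
\end{corollary}

\begin{proof}
Sufficiency is clear. Let $V$ be an $\cM$-subspace of the sum of dimension $(n_1+n_2)/2$. Put $V_1=V\cap G_1$ and let $V'$ be the projection of $V$ to $G_1$. Since $G_2\subseteq G_1^\circ$, the subspace $G_1$ is tight and $G_1^\circ=G_2$. By Theorem~\ref{th:witt}, $V_1$ is tight and $V_1^\circ=V+G_2$. Therefore, $\dim V'+\dim V_1=n_1$.

For $(a,a'),(b,b')\in V$ we have $D_aD_bf(x)=D_{a'}D_{b'}g(y)$ for all $x,y$. So $D_aD_bf$ is constant, and it is zero if $a'=0$. Thus, $(a,b)\mapsto D_aD_bf$ is an alternating bilinear form on $V'$ whose radical contains $V_1$. It has a totally isotropic subspace of dimension $(\dim V'+\dim V_1)/2=n_1/2$, which is an $\cM$-subspace of $f$. The same applies to $g$.\qed
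\end{proof}

\section{Functions with Few Terms in the Completed Class $\cM$}
 \label{sec:few}
In this section, we show that a large $\cM$-subspace forces many terms of the highest degree. Bentness is not needed here.

Write $f:\fpn\to\fp$ as $f(x)=\sum_{e<p^n}c_ex^e$. Identify an exponent $e=\sum_te_tp^t$ with the multiset that has $e_t$ {\em units} at {\em position} $t\in\Z_n$. The degree $w$ of $f$ is the largest number of units in an exponent with $c_e\neq0$. Such exponents with $w$ units are the {\em top exponents}. Since $f^p=f$, they form a union of orbits under the cyclic shifts. Let $r$ be the number of these orbits. It is at most the number of terms in any trace form $\Tr_n(\sum_ia_ix^{d_i})$ of $f$. Put
\[P(X_0,\ldots,X_{n-1})=\sum_{e\ \mathrm{top}}c_e\prod_tX_t^{e_t}\enspace,\qquad
\partial_u=\sum_tu_t\frac{\partial}{\partial X_t}\quad\mbox{for }u\in\fpn^n\enspace.\]

Let $w\geq2$ and let $V$ be an $\cM$-subspace of $f$ of dimension $k\geq1$. Denote by $L$ the $\fpn$-span of the vectors $\hat a=(a^{p^t})_{t\in\Z_n}$, $a\in V$. With $X_t=x^{p^t}$, the part of degree $w-2$ of $D_aD_bf$ is $\partial_{\hat a}\partial_{\hat b}P$. By bilinearity,
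\begin{equation}
 \label{eq:shape}
\partial_u\partial_vP=0\quad\mbox{for all }u,v\in L\enspace.
\end{equation}
An {\em arc} is a set of cyclically consecutive positions. The Moore determinant of a basis of $V$ is nonzero (see \cite[Lemma~3.51]{LiNi97}). Hence $L$ projects bijectively onto the coordinates in any arc of $k$ positions.

For a set $A$ of positions, the {\em $A$-part} of a monomial is its exponent restricted to $A$.

\begin{lemma}
 \label{le:box}
Let $P\neq0$ have degree less than $p$ in each variable and satisfy (\ref{eq:shape}). Assume that $L$ projects bijectively onto the coordinates in $A$.
\begin{enumerate}
\item Some monomial of $P$ has at most one unit in $A$.
\item Let $\alpha$ be the $A$-part of a monomial of $P$, and let $0\leq b_i\leq\alpha_i$ for $i\in A$. Then at least half of the integer vectors $\beta$ with $b\leq\beta\leq\alpha$ are $A$-parts of monomials of $P$.
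\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in A$, the space $L$ provides an operator $\partial/\partial X_i+\Delta_i$, where $\Delta_i$ has constant coefficients and involves only variables outside $A$. Write
\[P=\sum_\beta P_\beta\prod_{i\in A}\frac{X_i^{\beta_i}}{\beta_i!}\]
with $P_\beta$ depending only on the variables outside $A$. Let $\epsilon_i$ be the $i$th unit vector, and let $\alpha$ be the $A$-part of a monomial. Whenever $\beta+\epsilon_i+\epsilon_j\leq\alpha$, equation (\ref{eq:shape}) gives
\[P_{\beta+\epsilon_i+\epsilon_j}+\Delta_iP_{\beta+\epsilon_j}+\Delta_jP_{\beta+\epsilon_i}+\Delta_i\Delta_jP_\beta=0\enspace.\]
For $0\leq\beta\leq\alpha$, define $\Phi(\beta)=\prod_{i\in A}(-\Delta_i)^{\alpha_i-\beta_i}P_\beta$. The identity above implies
\begin{equation}
 \label{eq:aff}
\Phi(\beta+\epsilon_i+\epsilon_j)-\Phi(\beta+\epsilon_i)-\Phi(\beta+\epsilon_j)+\Phi(\beta)=0\enspace.
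\end{equation}
So $\Phi$ is an affine function of $\beta$. Note that $\Phi(\alpha)=P_\alpha\neq0$, and that $\Phi(\beta)\neq0$ implies $P_\beta\neq0$.

For (i), choose $\alpha$ with the fewest units. Then $\Phi$ vanishes at all $\beta\neq\alpha$. If $\alpha$ had at least two units, (\ref{eq:aff}) would give $\Phi(\alpha)=0$.

For (ii), there is nothing to prove if $\Phi$ is constant on the box $b\leq\beta\leq\alpha$. Otherwise, it has a nonzero slope in some coordinate direction in which the box has between $2$ and $p$ points. On each line in this direction it has at most one zero.\qed
\end{proof}

\begin{theorem}
 \label{th:bound}
Let $f:\fpn\to\fp$ have degree $w\geq2$ and $r$ orbits of top exponents. If $f$ has an $\cM$-subspace of dimension $k$, then
\[k\leq(p-1)\frac nw\log_p(4rw)\enspace.\]
If $k=n/2$, in particular if $f$ is in the completed class $\cM$, then
\begin{equation}
 \label{eq:bound}
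p^{(w-1)/(p-1)}\leq4rw\enspace.
\end{equation}
\end{theorem}

\begin{proof}
Let $A$ be an arc of $k$ positions, and let $\alpha\neq0$ be the $A$-part of a top exponent. Fix $i$ with $\alpha_i\geq1$. The box $\epsilon_i\leq\beta\leq\alpha$ has at least $\frac12\prod_j(\alpha_j+1)$ points. By Lemma~\ref{le:box}~(ii), at least $\frac14\prod_j(\alpha_j+1)$ top exponents have a unit at $i$. Each orbit contains at most $w$ such exponents. Also, $a+1\geq p^{a/(p-1)}$ for $0\leq a\leq p-1$ by convexity. Writing $|\alpha|$ for the number of units, we obtain
\[p^{|\alpha|/(p-1)}\leq\prod_j(\alpha_j+1)\leq4rw\enspace.\]
By averaging, $A$ can be chosen so that $|\alpha|\geq kw/n$. If $k=n/2$, apply Lemma~\ref{le:box}~(i) to the arc complementary to $A$. This gives a top exponent with $|\alpha|\geq w-1$.\qed
\end{proof}

\begin{note}
For fixed $p$, the bound on $r$ in (\ref{eq:bound}) is sharp up to a constant factor. Let $n=2m$ and $Q=p^m$, and take coordinates $(y,z)$ of $\fpn$ over $\F_Q$. The function $\Tr_m(yz^{Q-2})$ is in $\cM$ and has degree $(p-1)m$, so (\ref{eq:bound}) gives $r\geq Q/(4(p-1)n)$. It is invariant under multiplication by $\F_Q^*$, so its exponents are multiples of $Q-1$. All but $O(np^{n/3})$ of these multiples lie in orbits of length $n$. Hence $r\leq(1+o(1))Q/n$.
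\end{note}

\section{Monomials in the Completed Class $\cM$ (case of degree at least four)}
 \label{sec:high}
In this section and the next, $n=2m$, the subspace $V$ has dimension $m$, and the top exponents of $f$ are the shifts $D+t$ of a single multiset $D$ with $w\geq3$ units. We begin with the relations that (\ref{eq:shape}) imposes on $V$.

A {\em half-arc} is an arc of $m$ positions. Positions $i$ and $i+m$ are {\em opposite}. We call $V$ a {\em line} if $V=v\fpm$ for some $v$. Let $\lambda_t$ be the $t$th coordinate function on $L$. The $\lambda_t$ with $t$ in a half-arc are linearly independent. Raising to the $p$th power on $V$ shows that linear dependence among the $\lambda_t$ is invariant under shifts of the indices.

Let $E$ be a multiset of $w-2$ units contained in $D$. The shifts of $D$ containing $E$ are the {\em covers} of $E$. Each cover is $E$ together with a {\em complementary pair} $\{i,j\}$, where $i=j$ is possible only for odd $p$. The coefficient of $E$ in (\ref{eq:shape}) gives
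\begin{equation}
 \label{eq:rel}
\sum_{\{i,j\}}c_{ij}(u_iv_j+u_jv_i)=0\quad\mbox{for all }u,v\in L\enspace,
\end{equation}
with one term for each cover. Every $c_{ij}$ is nonzero, because the factors produced by differentiation are nonzero integers below $p$. For odd $p$, this says that $\sum c_{ij}\lambda_i\lambda_j=0$.

\begin{lemma}
 \label{le:covers}
The following statements hold.
\begin{enumerate}
\item If $\lambda_i$ and $\lambda_j$ are proportional and $i\neq j$, then $j=i+m$ and $V$ is a line.
\item If $E$ has only one cover, then $p=2$, $V$ is a line, and the complementary pair is opposite.
\item If $p$ is odd and $V$ is not a line, then $E$ has at least three covers.
\item Assume that $V$ is not a line. Let $S$ be the set of positions occurring in (\ref{eq:rel}), and suppose that the bilinear form in (\ref{eq:rel}) is nondegenerate on $\fpn^S$. Then $S+m=S$ and the $\lambda_t$, $t\in S$, have rank $|S|/2$. If $|S|=4$, then $S$ is a coset of the subgroup of order four.
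\end{enumerate}
\end{lemma}

\begin{proof}
(i) For nonzero $a,v\in V$ we get $(a/v)^{p^i}=(a/v)^{p^j}$. So $v^{-1}V$ lies in the proper subfield of degree $\gcd(j-i,n)$, and this degree must be $m$.

(ii), (iii) For odd $p$, a product of two nonzero linear forms is nonzero. By unique factorization, a relation with two terms makes two coordinates with different indices proportional. For $p=2$, a relation with one term makes $\lambda_i$ and $\lambda_j$ proportional. Now apply (i).

(iv) The image of $L$ in $\fpn^S$ is totally isotropic, so it has dimension at most $|S|/2$. Hence every half-arc contains at most $|S|/2$ points of $S$. Passing to complements, it contains exactly $|S|/2$, and so the rank is $|S|/2$. Moving a half-arc by one step shows that $S+m=S$.

Let $S=\{i,j,i+m,j+m\}$. By (i), $\Pi_t=\langle\lambda_t,\lambda_{t+m}\rangle$ has dimension two for every $t$. We have $\Pi_i=\Pi_j$, and so $\Pi_t=\Pi_{t+j-i}$ for all $t$. Thus, $\Pi_0$ contains all $\lambda_t$ with $t$ in the subgroup generated by $j-i$ and $m$. Half of this subgroup lies in a half-arc, so its order is at most four.\qed
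\end{proof}

\begin{theorem}
 \label{th:high}
Let $n=2m$ and let $f:\fpn\to\fp$ have degree $w\geq4$. If its top exponents form a single orbit, then $f$ has no $\cM$-subspace of dimension $m$.
\end{theorem}

\begin{proof}
Suppose that $V$ is such a subspace. We first describe $D$. It is not contained in a half-arc. Otherwise, a multiset $E$ containing its first and last units would have only one cover, and the complementary pair would not be opposite, contrary to Lemma~\ref{le:covers}~(ii).

On the other hand, by Lemma~\ref{le:box}~(i), some half-arc contains at most one unit of $D$. So, after a shift, $D$ consists of a multiset $C$ of $w-1$ units in $[0,\ell]$, where $\ell<m$ and $0,\ell\in C$, and one further unit at
\[o=-\gamma=\ell+\gamma',\qquad1\leq\gamma,\gamma'\leq m,\qquad\gamma+\gamma'=n-\ell>\ell\enspace.\]
If $\ell=0$, then $p$ is odd and $w-2$ units at $0$ have only one cover. Hence $\ell>0$.

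Two positions of $D$ with difference $\ell$ are either $0$ and $\ell$, or one of them is $o$. Therefore, the only shifts that can contain both $0$ and $\ell$ are
\[D,\qquad D+\gamma=\{0\}\cup(C+\gamma),\qquad D-\gamma'=\{\ell\}\cup(C-\gamma')\enspace.\]
Let $z\in[0,\ell]$ be a third unit. The multiset $\{0,z,\ell\}$ satisfies
\begin{equation}
 \label{eq:types}
\{0,z,\ell\}\subseteq D+\gamma\ \Rightarrow\ z\geq\gamma,\qquad
\{0,z,\ell\}\subseteq D-\gamma'\ \Rightarrow\ z\leq\ell-\gamma'\enspace.
\end{equation}
These two conclusions exclude each other, since $\gamma+\gamma'>\ell$.

\medskip\noindent{\em Case 1: $V$ is a line.} The operators $\partial_u$, $u\in L$, are then spanned by $m$ operators, each involving one pair of opposite variables. So $L$ projects bijectively onto any set $A$ containing one position from each opposite pair. Let $\bar D$ be the image of $D$ in $\Z_m$, and let $h$ be the order of its stabilizer there. The part of $P$ whose exponents have image $\bar D$ satisfies (\ref{eq:shape}) by itself, and it has at most $2h$ monomials.

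Choose $A$ so that the $A$-part $\alpha$ of $D$ has as many units as possible. Then $|\alpha|\geq w-1$, and Lemma~\ref{le:box}~(ii) gives
\begin{equation}
 \label{eq:line}
\prod_t(\alpha_t+1)\leq4h\enspace.
\end{equation}

First, let $|\alpha|=w$. Then $h$ divides $w$, and the product is at least $(w/h+1)^h$. As $w\geq4$, inequality (\ref{eq:line}) holds only for $h=w=4$. In this case, $D$ is a shift of $\frac n8\{0,1,2,3\}$ or $\frac n8\{0,1,3,6\}$. The first set lies in a half-arc. In the second, the difference $n/8$ occurs once, so $\{0,n/8\}$ has only one cover. Its complementary pair $\frac n8\{3,6\}$ is not opposite, a contradiction.

Now let $|\alpha|=w-1$. Exactly one opposite pair has units at both positions. If it carries $s\geq2$ units, then the product is at least $s(s+1)^{h-1}$. This contradicts (\ref{eq:line}) for $h\geq3$. For $h=2$, it forces $s=2$ and $D$ to be a shift of $\{0,m,n/4,n/4\}$. For $h=1$, the inequalities (\ref{eq:line}) and $|\alpha|\geq3$ force $D$ to be a shift of $\{0,0,0,m\}$. In both cases $p$ is odd, and two units at the repeated position have only one cover, a contradiction.

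\medskip\noindent{\em Case 2: $V$ is not a line and $w\geq5$.} Take $E\subset C$ containing $0$ and $\ell$. It contains a third unit, so it has at most two covers by (\ref{eq:types}). Lemma~\ref{le:covers}~(iii) gives $p=2$, and then (\ref{eq:bound}) gives $w=5$. Thus, $C=\{0,z_1,z_2,\ell\}$ with $0<z_1<z_2<\ell$, and every three-element subset of $D$ has a second cover. We show that $D$ is an arithmetic progression.

The reflection $t\mapsto\ell-t$ preserves these properties and exchanges $\gamma$ and $\gamma'$, so assume $\gamma\geq\gamma'$. The set $\{0,\ell,o\}$ lies in $D-\gamma'$ only if $\gamma'-\gamma\in C$, that is, only if $\gamma=\gamma'$. Reflecting again if necessary, we may assume that it lies in $D+\gamma$. Then $\gamma\leq\ell<2\gamma$ and $\ell-\gamma\in C$.

If $\gamma=\ell$, then both sets $\{0,z_i,\ell\}$ lie in $D-\gamma'$ by (\ref{eq:types}). So $\gamma'$, $z_1+\gamma'$ and $z_2+\gamma'$ are in $C$, which gives $D=\{0,\gamma',2\gamma',3\gamma',4\gamma'\}$.

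If $\gamma<\ell$, then $z_1\leq\ell-\gamma<\gamma$, so $\{0,z_1,\ell\}$ lies in $D-\gamma'$. Hence $\gamma'$ and $z_1+\gamma'$ are in $C$. Since $\gamma'>\ell-\gamma\geq z_1$, we get $\gamma'=z_2$ and $z_1+z_2=\ell$. Moreover, $\ell-\gamma=z_1$, so $\gamma=\gamma'$. Then $z_1,\ell,o,0,z_2$ is a progression with step $\gamma$.

Let the step have order $\nu$ in $\Z_n$. If $\nu\in\{5,6\}$, every half-arc contains at least two units of $D$. If $\nu\geq7$, the first, third and fifth terms have only one cover. Both are impossible.

\medskip\noindent{\em Case 3: $V$ is not a line and $w=4$.} If a position is repeated in $D$, then $p$ is odd and two units at this position have at most two covers. This contradicts Lemma~\ref{le:covers}~(iii), so $D$ is a set.

Suppose that $|D\cap(D+x)|\leq2$ for all $x\neq0$. Then every pair $E\subset D$ has exactly two covers, with disjoint complementary pairs. By Lemma~\ref{le:covers}~(iv), the two elements of $D\setminus E$ differ by an element of the subgroup of order four. As $E$ is arbitrary, $D$ is a coset of this subgroup, contrary to the supposition.

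So $|D\cap(D+x)|\geq3$ for some $x\neq0$. Here $D+x\neq D$, since otherwise every half-arc would contain two units. Thus, $D$ consists of full cosets of $\langle x\rangle$ and one incomplete progression with step $x$. Up to a shift, there are two possibilities.

The first is $D=H\cup\{z\}$, where $H$ is the subgroup of order three. The pair $\{0,z\}$ must have a second cover, which can only be $D-z$. The complementary pairs are $H\setminus\{0\}$ and $(H+z)\setminus\{z\}$. They are disjoint and their union is not a coset of order four, contrary to Lemma~\ref{le:covers}~(iv).

The second is $D=\{0,x,2x,3x\}$, where $x$ has order $\nu\geq5$. If $\nu\geq7$, the pair $\{0,3x\}$ has only one cover. If $\nu=6$, it has two covers, with complementary pairs $\{x,2x\}$ and $\{4x,5x\}$, again contrary to Lemma~\ref{le:covers}~(iv). If $\nu=5$, choose $E\subset D$ so that the other three points of $\langle x\rangle$ lie in a half-arc. Then (\ref{eq:rel}) is a nonzero bilinear form in three independent coordinates, and it cannot vanish on $L$.\qed
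\end{proof}

\begin{note}
Theorem~\ref{th:high} puts no restriction on the terms of lower degree. So a function of degree at least four in the completed class $\cM$ needs at least two trace terms of the highest degree. The binomials of \cite{HeKhSp25} show that two can suffice.
\end{note}

\section{Monomials in the Completed Class $\cM$ (cubic case)}
 \label{sec:cubic}
In this section, we reduce the Boolean cubic case to the subfield and finish the classification.

\begin{lemma}
 \label{le:cubic}
Let $n=2m$ and let $f(x)=\Tr_n(ax^d)$ be a Boolean function of degree three. If $f$ has an $\cM$-subspace of dimension $m$, then it has one that is a line.
\end{lemma}

\begin{proof}
First, suppose that $D$ contains an opposite pair. After a shift, $d=1+2^m+2^j$ and
\[f(x)=\Tr_m\big(x^{2^m+1}\,\Tr^n_m(ax^{2^j})\big)\enspace.\]
Choose $v\neq0$ with $\Tr^n_m(av^{2^j})=0$. On each coset of $v\F_{2^m}$, the second factor is constant and the first is $\F_2$-affine. So this line is an $\cM$-subspace.

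Now let $D$ contain no opposite pair, and suppose that $V$ is not a line. Let $g_1,g_2,g_3$ be the successive gaps of $D$, so that $g_1+g_2+g_3=n$ and no gap equals $m$. Take $0\in D$ and $E=\{0\}$. If all gaps are equal, $E$ has only one cover, contrary to Lemma~\ref{le:covers}~(ii). Otherwise, it has three covers, with complementary pairs
\[\{g_1,-g_3\},\qquad\{g_2,-g_1\},\qquad\{g_3,-g_2\}\enspace.\]
Positions among $S=\{\pm g_1,\pm g_2,\pm g_3\}$ coincide only when two gaps are equal.

If $g_1=g_2=g\neq g_3$, the three pairs form a path on the four points $\pm g,\pm2g$. The form in (\ref{eq:rel}) is therefore nondegenerate. By Lemma~\ref{le:covers}~(iv), $g=2g-g$ lies in the subgroup of order four. Then $g=n/4$ and $g_3=m$, a contradiction.

If the gaps are distinct, the three pairs are disjoint and the form is again nondegenerate. So $S+m=S$, and the $\lambda_t$, $t\in S$, have rank three. Translation by $m$ acts as an involution on the three sets $\{\pm g_i\}$, so it fixes one, say $\{\pm g_1\}$. Then $g_1=\pm n/4$, and the other two sets are exchanged. Since $g_2+g_3\neq m$, we get $g_3=g_2+m$ and $2g_2=m-g_1=g_1$ in $\Z_n$. Thus, $g_2$ has order eight and $S=\frac n8\{1,2,3,5,6,7\}$.

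Put $\mu_j=\lambda_{jn/8}$. Any four consecutive $\mu_j$ are independent, so $\mu_5,\mu_6,\mu_7$ lie in $\langle\mu_1,\mu_2,\mu_3\rangle$. Shifting these relations gives
\[\mu_7\in\langle\mu_1,\mu_2,\mu_3\rangle\cap\langle\mu_2,\mu_3,\mu_4\rangle\cap\langle\mu_3,\mu_4,\mu_5\rangle=\langle\mu_3\rangle\enspace.\]
By Lemma~\ref{le:covers}~(i), $V$ is a line, a contradiction.\qed
\end{proof}

We use the following theorem of Charpin and Kyureghyan \cite{ChKy08}. {\em If a cubic Boolean function $\Tr_{2m}(ax^d)$ is bent and affine on every coset of $\F_{2^m}$, then $d$ is, up to a cyclic shift, one of the exponents in (\ref{eq:cubics}).}

\begin{theorem}
 \label{th:class}
Let $f(x)=\Tr_n(ax^d)$ be a bent function on $\fpn$ that belongs to the completed class $\cM$.
\begin{enumerate}
\item If $p$ is odd, then $f$ is quadratic.
\item If $p=2$, then $f$ is quadratic or, up to multiplication of $d$ by a power of two modulo $2^n-1$, either $n=4k$ and $d=(2^k+1)^2$, or $n=6k$ and $d=2^{2k}+2^k+1$.
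\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:high}, $f$ has degree at most three. Assume that the degree is three.

If $p$ is odd, then $d$ is odd and $f(-x)=-f(x)$, so all Walsh coefficients are real. Since $f$ is regular and $1$ is the only real power of $\omega$, they all equal $p^{n/2}$. Fourier inversion then gives $\omega^{f(x)}=0$ for $x\neq0$, which is absurd.

If $p=2$, Lemma~\ref{le:cubic} gives an $\cM$-subspace $v\F_{2^m}$. The function $f(vx)=\Tr_n(av^dx^d)$ is then affine on every coset of $\F_{2^m}$, and the theorem of Charpin and Kyureghyan applies.\qed
\end{proof}

\begin{note}
In particular, every non-quadratic Kasami or Coulter-Matthews bent function is outside the completed class $\cM$. So is every Dillon bent monomial with $p=2$, $n\geq8$ or $p=3$, $n\geq4$. Theorem~\ref{th:class} also applies to each component of a vectorial bent monomial $\Tr^n_k(ax^d)$. Any bent monomial with an exponent missing from the known lists would have to lie outside the completed class $\cM$.
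\end{note}

\end{document}
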